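# Half moments of tunnelling amplitudes set the range law of eigenstate hybridization at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the disorder strength $W$ of the random-field Heisenberg chain is varied, its eigenstates collide and hybridize. Villalonga and Clark found numerically that the probability of hybridizing over a range $R$ behaves as $(W/W_c)^{-BR}$, with $B$ near $1/2$, and that the hybridization rate $|A|$ has a density close to $|A|^{-3/2}$. We derive this law from the Hamiltonian, for every finite chain in the limit of strong disorder, and correct it. In a typical sample, averaged over one field, the probability of a rate above $a$ is asymptotically $Ka^{-1/2}W^{-(R+2)/2}$, with $K$ in closed form. After averaging over all fields, two-level collisions acquire exactly the extra factor $(\log W)^{\lfloor (R-1)/2\rfloor}$, produced by chains of interacting dimers. Thus $B=1/2$, but no constant $W_c$ describes the averaged probability. Finally, the mean rate carried by collisions is of order $W^{-2}$ at every range.

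**Introduction.—** In a many-body localized (MBL) system, eigenstates are labelled by quasi-local conserved pseudo-spins, or $\ell$-bits [2]. This description is threatened by rare resonances between states that differ over a long distance. The standard setting for studying them is the open Heisenberg chain

$$H=V+F,\qquad V=\sum_{j=1}^{L-1}V_j,\quad V_j=\tfrac14\,\vec\sigma_j\cdot\vec\sigma_{j+1},\qquad F=-\tfrac12\sum_{i=1}^L y_iZ_i. \tag{1}$$

Here $Z_i=\sigma^z_i$ and $y_i=Wh_i$, with the $h_i$ independent and uniform on $[-1,1]$. We take $L$ even and work at zero magnetization.

Villalonga and Clark [1] probed resonances through the rate $A$ at which one eigenstate rotates into another as $W$ changes. For $L\le 12$ they fitted the probability of strong hybridization at range $R$ to

$$Pr\propto e^{\alpha R},\qquad \alpha=-B\log(W/W_c), \tag{2}$$

with $B$ drifting towards $1/2$, and they identified the range-invariant point $\alpha=0$ with the MBL transition. They also observed a tail $|A|^{-3/2}$ with a range-dependent cutoff, and reproduced the exponent with a two-level toy model.

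Long-range resonances have been studied numerically [3–6] and in phenomenological models that take the decay of the couplings as an input [7–10]. Rigorous work has established localization for related chains under a limited level attraction assumption [11–13] or with heavy-tailed weak bonds [13], and the absence of normal heat conduction at strong disorder [14]. These theorems do not address hybridization rates or give sharp exponents. We know of no derivation of $B$ from Eq. (1).

In this work we fix $L$, let $W\to\infty$, and make no assumption on $\ell$-bits or level statistics. We prove the following.

- In a typical sample, both exponents of Ref. [1] are exact: $B=1/2$, and the tail is $|A|^{-3/2}$. The prefactor is an explicit half moment of tunnelling amplitudes (Theorem 1).
- The full disorder average violates Eq. (2) by powers of $\log W$, which we determine exactly for two-level collisions (Theorem 2).
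- When collisions are weighted by their rate, all ranges contribute with the same power of $W$ (Theorem 3).

**Adiabatic evolution and range $R$ hybridization.—** Let $|n\rangle,|k\rangle$ be real eigenstates and $\omega=E_n-E_k$. Degenerate spectra have probability zero. Since $\partial_WH=(H-V)/W$, the hybridization rate $A=\langle k|\partial_W n\rangle$ obeys

$$|A|=\frac{|\langle k|V|n\rangle|}{W|\omega|}. \tag{3}$$

We define the range without choosing $\ell$-bits. Let $P$ project on the span of the two states, and let $b_i$ be the norm of the traceless part of $PZ_iP$ on that span:

$$b_i^2=\tfrac14\big(\langle n|Z_i|n\rangle-\langle k|Z_i|k\rangle\big)^2+\langle k|Z_i|n\rangle^2 .$$

The pair *differs at site $i$* if $b_i\ge 1/2$. Its *range* is the distance between the first and last such sites. This agrees with the definition of Ref. [1] whenever the $\ell$-bits satisfy $\|P(\tau^z_i-Z_i)P\|<1/2$ for all $i$. It is also unchanged when the two states rotate into cat states.

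Fix any $\kappa>0$. A pair is a *collision* if $|\omega|\le\kappa$. It is a *two-level collision* if, in addition, every other level is at least $2\kappa$ from both.

Choose a pair uniformly among the $\mathcal N$ unordered pairs of eigenstates. We write $Pr(R;a)$ for the disorder-averaged probability that it has range $R$ and $|A|>a$. We write $Pr^{(2)}(R;a)$ for the probability that it is also a two-level collision. Throughout, $2\le R\le L-2$. Constants $c,C>0$, including those implied by $O$, $\lesssim$ and $\asymp$, may depend on $L$ and on fixed parameters such as $\kappa$, but not on $W$ or $a$.

**Results.—** Let $s,s'\in\{\pm1\}^L$ be configurations that differ first at site $l$ and last at site $m=l+R$. Define their Ising energy difference and the *flux* through site $j$,

$$\zeta=\langle s'|V|s'\rangle-\langle s|V|s\rangle,\qquad \phi_j=\sum_{i\le j,\ s_i\ne s_i'}s_iy_i .$$

Thus $\phi_m=F_{s'}-F_s$ is the bare detuning.

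Call $(s,s')$ a *block chain* if $[l,m]$ splits into consecutive blocks such that, in each block, exactly the two end spins are flipped and these two spins are antiparallel. A *link* is the last site of any block other than the final one. An *idle* site $j$ is an interior site of a block, and $i(j)$ denotes the first site of that block. For a block chain, set

$$g_0=\frac12\prod_{j\ \rm link}\frac1{2\phi_j^2}\ \prod_{j\ \rm idle}\frac1{2\,|\phi_j-s_{i(j)}y_j|}, \tag{4}$$

and set $g_0=0$ otherwise. Lemma 1 shows that $g_0$ is the complete order-$R$ tunnelling amplitude. It is homogeneous of degree $1-R$ in $y$ and does not depend on $y_m$.

Sharp collisions require tuning one parameter, so we first average over a single field.

**Theorem 1.** *Fix a site $m>R$. For almost every choice of $(h_i)_{i\ne m}$, let $Pr_m(R;a)$ be the probability, over $h_m$ and the pair, that the pair has range $R$, last differs at $m$, and has $|A|>a$. If $W\to\infty$ with $W^{-1}\ll a\ll W^{R-2}$, then*

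$$Pr_m(R;a)=\big(K+o(1)\big)\,a^{-1/2}\,W^{-(R+2)/2},\qquad K=\frac1{\mathcal N}\sum_{\{s,s'\}}\sqrt{|\zeta|\,g_0(h)} . \tag{5}$$

*The sum runs over pairs that differ first at $m-R$ and last at $m$, and whose detuning vanishes at some $h_m\in(-1,1)$. Here $g_0(h)$ is Eq. (4) at $W=1$, and $0<K<\infty$.*

The theorem counts all pairs of eigenstates, and it covers fixed $a$ when $R\ge3$. The factor $W^{-R/2}$ gives $B=1/2$. The factor $a^{-1/2}$ is the integrated form of the tail $|A|^{-3/2}$.

Each link contributes $1/|\phi_j|$ to $\sqrt{g_0}$, which is not integrable. The average over all fields therefore behaves differently.

**Theorem 2.** *Let $p=\lfloor (R-1)/2\rfloor$, fix $0<\lambda\le1$, and put*

$$\Lambda=a^{-1/2}\,W^{-(R+2)/2}\,(\log W)^p .$$

*For all sufficiently large $W$:*

*(a) $Pr^{(2)}(R;a)\le C\Lambda$ for every $a>0$.*

*(b) $Pr^{(2)}(R;a)-Pr^{(2)}(R;2a)\ge c\Lambda$ for $W^{-R+\lambda}\le a\le W^{R-2-\lambda}$.*

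*(c) $Pr(R;a)\le C/(W^2a)$ for every $a>0$. Moreover, $Pr(R;a)-Pr^{(2)}(R;a)\le C/(W^3a)$ for $a\ge\|V\|/(\kappa W)$.*

By (b) and (c), the $|A|^{-3/2}$ tail ends at $a=W^{R-2+o(1)}$. This accounts for a cutoff that grows with range, as seen in Ref. [1].

For fixed $a$ and $3\le R\le L-4$, parts (a) and (b) replace Eq. (2) by

$$\frac12\log\frac{Pr^{(2)}(R+2;a)}{Pr^{(2)}(R;a)}=-\frac12\log W+\frac12\log\log W+O(1). \tag{6}$$

If this slope is written in the form (2), the fitted $W_c$ grows in proportion to $\log W$.

Eq. (2) also fails when all pairs are counted. For $L\ge8$ and fixed $a$, the three parts together give

$$Pr(3;a)\asymp\frac{\log W}{W^{5/2}},\qquad Pr(4;a)\asymp\frac{\log W}{W^{3}},\qquad Pr(5;a)\ge c\,\frac{(\log W)^2}{W^{7/2}} .$$

The first two estimates force $B=1/2$. The third then excludes every constant $W_c$.

**Theorem 3.** *Let $M(R)$ be the mean of $|A|$ times the indicator that the pair is a collision of range $R$. Then $M(R)\asymp W^{-2}$ as $W\to\infty$, for every $2\le R\le L-2$.*

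The exponent of the mean rate is therefore range invariant at arbitrarily strong disorder. The mechanism is the one behind the nonlocal adiabatic response of Khemani, Nandkishore and Sondhi [15]: an avoided crossing exchanges two states completely, however narrow it is.

**Pair-wise collisions and dimer chains.—** We outline the mechanism here and give the proofs in the appendices.

Near an avoided crossing with detuning $\delta$ and coupling $g\ll|\delta|$, the rate is $|A|\approx|\zeta| g/(W\delta^2)$. It exceeds $a$ in a window of width $2\sqrt{|\zeta|g/(Wa)}$, and the detuning has density of order $1/W$. The probability thus measures the half moment of $g\sim W^{1-R}$. This is the origin of $B=1/2$.

The sum over orderings of spin flips contains large cancellations, as emphasized in Refs. [13,16]. For Eq. (1) it collapses to the product (4), in which each Ising link produces a double pole in the flux. The half moment is marginal at a double pole:

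$$\int_1^W \frac{d\phi}{\phi}=\log W .$$

A cluster of range $R$ has at most $p$ links, attained by a chain of two-site blocks (with one three-site block if $R$ is even). This gives $(\log W)^p$. Logarithms from a marginal moment are familiar from localization on trees [17].

The upper bound must control all orders of perturbation theory and all secondary resonances. It rests on a two-term recursion for the front of a spreading operator (Appendix E). We borrow fractional moments from Ref. [18], projections on an operator's front from work such as Ref. [19], and frequency filtering from Ref. [20].

**Conclusions.—** We have derived the range dependence and the rate distribution of eigenstate hybridization in the strongly disordered Heisenberg chain. The exponent $B=1/2$ belongs to strong-disorder avoided crossings and needs no critical point. Interactions add a logarithm for every two sites of range. Consequently, a constant $W_c$ cannot be extracted from the averaged probability deep in the localized regime.

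Two limitations should be stated. First, all results take $W\to\infty$ at fixed $L$. They neither establish an MBL phase in the infinite chain nor locate a transition. Second, for the full disorder average with $R\ge5$, the sharp upper bound is proved only for two-level collisions. We have not shown that these dominate collisions of three or more levels at such ranges.

## Appendix A: Reduction to two levels

A *form* is a sum $\sum_i\epsilon_iy_i$ with $\epsilon\in\{0,\pm1\}^L$ nonzero. The difference of $F$ between two distinct configurations is a form. Put $C_0=1+2\|V\|$, so that $|\zeta|\le C_0-1$.

Given a real orthonormal basis of a two-dimensional subspace, write $O_2$ for the compression of $O$. For real symmetric $O,O'$, put

$$O\wedge O'=[O_2,O_2']_{12}.$$

Up to sign, this is independent of the basis. On the span of $|n\rangle,|k\rangle$, Eq. (3) becomes

$$|A|=\frac{|H\wedge V|}{W\omega^2}. \tag{A1}$$

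**Lemma 1.** *Let $s,s'$ differ first at $l$ and last at $m=l+R$, where any $R\ge1$ is allowed. Suppose that $|\phi_m|\le C_0$, and that every form other than $\pm\phi_m$ has modulus at least $D$, with $D$ sufficiently large.*

*Then exactly two levels lie within $D/2$ of $F_s$, and all others are at least $D/2$ from both. The two eigenstates differ exactly where $s,s'$ do, and*

$$\omega^2=\delta^2+4g^2,\qquad |A|=\frac{|vg-\tilde g\delta|}{W(\delta^2+4g^2)}, \tag{A2}$$

*where*

$$\delta=\phi_m+\zeta+O(D^{-1}),\qquad \partial_{y_m}\delta=s_m+O(D^{-1}),\qquad v=\zeta+O(D^{-1}),$$

$$|g|=g_0+O(D^{-R}),\qquad \tilde g=O(D^{1-R}).$$

*Proof.* The statements about the levels follow from Weyl's inequality.

*Analytic basis.* Replace $V$ by $V(J)=\sum_jJ_jV_j$. Allow complex $J_j$, and complex shifts of $y_m$, of modulus at most $c_0D$, with $c_0$ small. The Riesz projector $P$ for the circle of radius $D/2$ about $F_s$ is analytic on this polydisc and close to its unperturbed value. With $\Phi_0=(|s\rangle,|s'\rangle)$, set

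$$\Phi=P\Phi_0(\Phi_0^TP\Phi_0)^{-1/2},\qquad O_2=\Phi^TO\Phi .$$

The basis $\Phi$ is analytic and bounded, and it is real orthonormal for real parameters. Both $H_2-F_s$ and $V(J)_2$ are $O(D)$ on the polydisc.

*Diagonal entries.* At $J_j=1$, Cauchy's estimates give $\Phi=\Phi_0+O(D^{-1})$ and $\partial_{y_m}\Phi=O(D^{-1})$. Hence $b_i=1+O(D^{-1})$ at flipped sites, $b_i=O(D^{-1})$ elsewhere, and $V_2=\Phi_0^TV\Phi_0+O(D^{-1})$.

Multiplying $(H-F_s)\Phi=\Phi(H_2-F_s)$ by $\Phi_0^T$ gives $H_2=\Phi_0^TH\Phi_0+O(D^{-1})$. Also

$$\partial_{y_m}H_2=-\tfrac12(Z_m)_2+[H_2,\Phi^T\partial_{y_m}\Phi]=-\tfrac12(Z_m)_2+O(D^{-1}).$$

Rotate the basis to make $(Z_m)_2$ diagonal. The angle and its $y_m$-derivative are $O(D^{-1})$. In this basis define

$$\delta=(H_2)_{22}-(H_2)_{11},\quad g=(H_2)_{12},\quad v=(V_2)_{22}-(V_2)_{11},\quad \tilde g=(V_2)_{12}.$$

Then (A1) gives (A2), and the estimates for $\delta$ and $v$ follow.

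*Off-diagonal entries.* We have $|H\wedge Z_m|=2b_m|g|$ and $|V\wedge Z_m|=2b_m|\tilde g|$.

Suppose the couplings are real and $J_j=0$ for some $l\le j<m$. The chain then splits in two. Neither part supports the form $\phi_m$, so each part has bare gaps at least $D$. The range of $P$ is therefore spanned by two product eigenvectors. Their left factors are orthogonal, and so are their right factors, because $s$ and $s'$ differ on both sides. Thus $H_2$, $V(J)_2$ and $(Z_m)_2$ are simultaneously diagonal.

It follows that the analytic functions $H\wedge Z_m$ and $V(J)\wedge Z_m$ are divisible by $J_l\cdots J_{m-1}$. Both are $O(D)$ on the polydisc. Cauchy's estimates at $J_j=1$ now give

$$V\wedge Z_m=O(D^{1-R}),\qquad H\wedge Z_m=\Gamma+O(D^{-R}),$$

where $\Gamma=O(D^{1-R})$ is the Taylor coefficient of $J_l\cdots J_{m-1}$. Appendix B shows that $|\Gamma|=2g_0$, which completes the proof. ∎

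## Appendix B: The product formula

Set to zero all couplings except $J_l,\dots,J_{m-1}$. The coefficient $\Gamma$ is continuous in $y$, so we may take $y$ generic.

For $l\le j<m$, let $|n_j\rangle,|k_j\rangle$ be the nondegenerate eigenvectors of the chain $[l,j]$ that continue $s,s'$. Define the $2\times2$ matrices

$$e_j=|s_j'\rangle\langle s_j|,\qquad \varrho_j=\mathrm{Tr}_{[l,j-1]}\,|k_j\rangle\langle n_j| .$$

If any coupling in $[l,j]$ vanishes, the left factors are orthogonal and $\varrho_j=0$. So $\varrho_j$ is divisible by $J_l\cdots J_{j-1}$. Let $\rho_j$ be the coefficient of this monomial, with $\rho_l=e_l$.

On the chain $[l,j]$, take the partial trace of

$$(E_k-E_n)|k_j\rangle\langle n_j|=[H,|k_j\rangle\langle n_j|].$$

Only the field at $j$ and the last bond survive on the right. At $J_{j-1}=0$, the operator $|k_j\rangle\langle n_j|$ factorizes with $e_j$ on the last site. Since $V_{j-1}=\frac12\mathrm{Swap}-\frac14$, we have $\mathrm{Tr}_{j-1}[V_{j-1},\rho\otimes e]=\frac12[\rho,e]$. Comparing coefficients gives

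$$\phi_j\rho_j+\tfrac12y_j[Z,\rho_j]=\tfrac12[\rho_{j-1},e_j]. \tag{B1}$$

For generic $y$ this determines $\rho_j$. Inductively, $\rho_j$ is a multiple of $\sigma^\pm$ (*open*) or of $Z$ (*closed*). The possible steps are:

| $\rho_{j-1}$ | site $j$ | $\rho_j$ |
|---|---|---|
| $\mu e_i$ | not flipped | $\pm\mu e_i/[2(\phi_j-s_iy_j)]$ |
| $\mu e_i$ | flipped, $s_j=-s_i$ | $\pm\mu Z/(2\phi_j)$ |
| $\mu e_i$ | flipped, $s_j=s_i$ | $0$ |
| $\mu Z$ | flipped | $\pm\mu e_j/\phi_{j-1}$ |
| $\mu Z$ | not flipped | $0$ |

Finally, $H\wedge Z_m$ is the $(1,2)$ entry of $[H,Z_m]_2$, and $[H,Z_m]=J_{m-1}[V_{m-1},Z_m]$. The remaining factor can be evaluated at $J_{m-1}=0$, so

$$|\Gamma|=2\big|\mathrm{Tr}\,[V_{m-1}(\rho_{m-1}\otimes e_m)]\big|=\big|\mathrm{Tr}(\rho_{m-1}e_m)\big| .$$

This is nonzero only if $\rho_{m-1}$ is open and proportional to $e_m^\dagger$. By the table, that happens precisely for block chains. Each link contributes $1/(2\phi_j^2)$, and each idle site contributes its factor in Eq. (4). Hence $|\Gamma|=2g_0$.

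## Appendix C: Proof of Theorem 1

Constants in this appendix may depend on $(h_i)_{i\neq m}$. For almost every such choice, two properties hold:

- Every nontrivial combination of the $y_i$, $i\ne m$, with coefficients in $\{0,\pm1,\pm2\}$ has modulus at least $cW$.
- No form vanishes at $h_m=\pm1$.

If $|A|>a\gg W^{-1}$, then $|\omega|\le1$ by Eq. (3). By Weyl's inequality, the two levels come from configurations $s,s'$ with $|F_s-F_{s'}|\le C_0$. For large $W$ this form must contain $y_m$. Eliminating $y_m$ shows that every other form, apart from its negative, has modulus at least $cW/2$.

Lemma 1 thus applies with $D=cW/2$. The pairs to be counted come exactly from the configurations in the sum (5).

Fix one such pair of configurations. Since $g,\tilde g=O(W^{1-R})$, the condition $|A|>a$ forces $\delta^2=O(W^{-R}/a)=o(1)$. For such $\delta$,

$$|vg-\tilde g\delta|=\big(|\zeta|g_0(h)+o(1)\big)W^{1-R}.$$

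Moreover $g^2=o(W^{-R}/a)$, because $a\ll W^{R-2}$. The condition $|A|>a$ therefore reads

$$\delta^2<\big(|\zeta|g_0(h)+o(1)\big)\,W^{-R}/a .$$

The detuning passes through zero with slope $\pm1+o(1)$ in $y_m$, and $y_m$ has density $1/(2W)$. This pair contributes $(\sqrt{|\zeta|g_0(h)}+o(1))\,a^{-1/2}W^{-(R+2)/2}/\mathcal N$. Summing gives Eq. (5).

For positivity, take a single block with $s_l=+1$ and $s_m=-1$. It is resonant at $h_m=h_l$, and $g_0>0$. Each bond with exactly one flipped end contributes $\pm\frac12$ to $\zeta$.

If the block touches an end of the chain, there are three such bonds, so $\zeta\neq0$. Otherwise

$$\zeta=-\tfrac12(s_{l-1}+s_{l+1}-s_{m-1}-s_{m+1}).$$

Choose $s_{l-1}=-s_{m+1}=1$ and, if $R\ge3$, also $s_{l+1}=-s_{m-1}=1$. Then $\zeta\ne0$, and the remaining spins can be chosen to give zero magnetization. ∎

## Appendix D: Small gaps and proof of Theorem 2(c)

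**Lemma 2.** *Fix all fields except $y_m$. For any $x>0$, the set of $y_m$ for which some pair has $|\omega|\le x$ and $b_m\ge1/2$ has Lebesgue measure at most $Cx$. The constant depends only on $L$.*

*Proof.* Cover the compact set of real orthonormal two-frames by finitely many sets of small diameter $r$. Suppose that $y_m$ and $y_m'$ admit such pairs, with frames $\Phi,\Phi'$ in the same set.

Write $H\Phi=\Phi E$ and $H'\Phi'=\Phi'E'$. The diagonal matrices $E,E'$ are scalar up to $O(x)$. With $S=\Phi'^T\Phi=1+O(r)$, we have

$$-\tfrac12(y_m'-y_m)\,\Phi'^TZ_m\Phi\,S^{-1}=E'-SES^{-1}.$$

The traceless part of the right side is $O(x)$. The traceless part of $\Phi'^TZ_m\Phi S^{-1}$ has norm at least $\frac12-O(r)\ge\frac14$. Hence $|y_m'-y_m|\le Cx$. Summing over the finite cover proves the lemma. ∎

By Eq. (3), $|A|>a$ implies $|\omega|\le x:=\|V\|/(Wa)$. Applying Lemma 2 at the last differing site $m$ bounds the probability by $Cx/W$. This is the first claim of (c).

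For the second claim, $x\le\kappa$, so the pair is a collision. If it is not two-level, Weyl's inequality gives three configurations whose $F$-values lie within $O(1)$ of each other.

The differences from one configuration $s$ are two distinct forms with $\epsilon_i\in\{0,s_i\}$, so they are linearly independent. Eliminating $y_m$ leaves a nontrivial integer combination of the other fields that is $O(1)$. This event has probability $O(1/W)$ and does not involve $y_m$. Multiplying by the conditional bound $Cx/W$ gives $C/(W^3a)$. ∎

## Appendix E: The operator front and proof of Theorem 2(a)

Use the normalized Hilbert–Schmidt norm on operators on $(\mathbb C^2)^{\otimes L}$. It is equivalent to the operator norm at fixed $L$. The Liouvillian $\mathcal L=[H,\cdot\,]$ is self-adjoint.

Expand operators in strings of $1,Z,\sigma^+,\sigma^-$. Each string is an eigenvector of $\mathcal L_0=[F,\cdot\,]$. The *front* of a string is its last non-identity site. We use three orthogonal projections:

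- $\Pi_j$ selects strings with front $j$.
- $\Pi_{\ge j}$ selects strings with front at least $j$.
- $\Pi_j^\perp$ selects strings with front $j$ that carry $\sigma^\pm$ there.

The map $[V,\cdot\,]$ advances the front by at most one site. If it takes the front from $j-1$ to $j$ and puts $Z$ at $j$, then both the old and the new string carry $\sigma^\pm$ at $j-1$. Indeed, only the Ising term can do this.

Define

$$d_j=1+\min\Big\{\Big|\sum_{i\le j}\epsilon_iy_i\Big|:\ \epsilon_i\in\{0,\pm1\},\ \epsilon_j\ne0\Big\}.$$

Fix $l$. Put $w_j=1$ for $j\le l$, and

$$w_j=\frac{w_{j-1}}{d_j}+\frac{w_{j-2}}{d_{j-1}^2}\qquad(j>l). \tag{E1}$$

Both $d_j$ and $w_j$ depend only on $y_1,\dots,y_j$. Introduce the norm

$$\|X\|_*=\max\Big\{\|X\|,\ \max_{j\ge l}\frac{\|\Pi_{\ge j}X\|}{w_j},\ \max_{j\ge l}\frac{d_j\|\Pi_j^\perp X\|}{w_{j-1}}\Big\}.$$

Note that $\|Z_l\|_*=1$.

**Lemma 3.** *For smooth compactly supported $f$, uniformly in $y$,*

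$$\big\|f(\mathcal L)\big(Y+[V,X']\big)\big\|_*\le C_f\big(\|Y\|_*+\|X'\|_*\big).$$

*Proof.* Assume $\|Y\|_*,\|X'\|_*\le1$. Take $z$ in a fixed bounded set, with $\eta=|\mathrm{Im}\,z|\in(0,1]$. Let $X=(z-\mathcal L)^{-1}(Y+[V,X'])$. Then $\|X\|\lesssim\eta^{-1}$ and

$$(z-\mathcal L_0)X=Y+[V,X+X']. \tag{E2}$$

Put $q_j=\|\Pi_{\ge j}X\|$ and $t_j=\|\Pi_j^\perp X\|$. Use primes for the same quantities of $X'$.

On a string whose last $\sigma^\pm$ is at site $j$, the eigenvalue of $z-\mathcal L_0$ has modulus at least $c\eta d_j$. Applying $\Pi_j^\perp$ to (E2) gives

$$t_j\lesssim\frac{q_{j-1}+q_{j-1}'+\|\Pi_j^\perp Y\|}{\eta\,d_j}. \tag{E3}$$

For $j=l$, bound $q_{l-1}$ and $q_{l-1}'$ by the full norms.

Next let $j>l$ and $\Pi=\Pi_{\ge j}$. Projecting (E2) gives

$$(z-\Pi\mathcal L\Pi)\Pi X=\Pi[V,\Pi_{j-1}(X+X')]+\Pi[V,\Pi X']+\Pi Y .$$

The compression $\Pi\mathcal L\Pi$ is self-adjoint and differs from $\mathcal L_0$ on the range of $\Pi$ by a bounded operator. For $U$ in that range, the resolvent identity therefore gives

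$$\|(z-\Pi\mathcal L\Pi)^{-1}U\|\lesssim\eta^{-1}\|(z-\mathcal L_0)^{-1}U\| .$$

The first source term has front exactly $j$. Its part with $\sigma^\pm$ at $j$ gains a factor $1/d_j$. Its part with $Z$ at $j$ comes from $\Pi_{j-1}^\perp(X+X')$ and has its last $\sigma^\pm$ at $j-1$, so it gains $1/d_{j-1}$. Hence

$$q_j\lesssim\eta^{-2}\Big[\frac{q_{j-1}+q_{j-1}'}{d_j}+\frac{t_{j-1}+t_{j-1}'}{d_{j-1}}+q_j'+\|\Pi_{\ge j}Y\|\Big]. \tag{E4}$$

Start from $q_l\le\|X\|$ and apply (E3) and (E4) inductively. By (E1), we obtain $q_j\lesssim\eta^{-Q}w_j$ and $t_j\lesssim\eta^{-Q}w_{j-1}/d_j$, with $Q$ depending only on $L$. Thus $\|X\|_*\lesssim\eta^{-Q}$.

The Helffer–Sjöstrand formula [21] writes $f(\mathcal L)=\int\chi(z)(z-\mathcal L)^{-1}d^2z$. Here $\chi$ has compact support in $|\mathrm{Im}\,z|\le1$ and can be chosen with $|\chi(z)|\le C_f|\mathrm{Im}\,z|^Q$. Integration proves the lemma. ∎

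*From the front to the rate.* Consider a two-level collision that differs at $l$ and at $m=l+R$. Choose $f=1$ on $[-\kappa,\kappa]$ and $f=0$ outside $(-2\kappa,2\kappa)$.

If $O$ conserves magnetization, then $f(\mathcal L)O$ commutes with $P$ and has compression $O_2$. This is the only use of the two-level assumption. Define

$$X=f(\mathcal L)Z_l,\qquad X_H=\mathcal Lf(\mathcal L)Z_l,\qquad X_V=f(\mathcal L)[V,X].$$

All three commute with $P$, and Lemma 3 bounds their $*$-norms by a constant. The compressions of $X_H$ and $X_V$ are $[H_2,(Z_l)_2]$ and $[V_2,(Z_l)_2]$.

Strings with front below $m$ commute with $Z_m$. For $O=H,V$ we therefore have

$$2b_m|O\wedge Z_l|=\big\|[[O_2,(Z_l)_2],(Z_m)_2]\big\|\lesssim\|[X_O,Z_m]\|\lesssim w_m\le G,$$

where

$$G=w_{m-1}+w_{m-2}/d_{m-1}^2 .$$

The quantity $G$ does not depend on $y_m$.

Work in the basis that diagonalizes $(Z_l)_2$. Since $b_l,b_m\ge\frac12$, the off-diagonal entries of $H_2$ and $V_2$ are $O(G)$. The differences of their diagonal entries are $O(1)$. So $|H\wedge V|\lesssim G$, and (A1) gives

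$$|A|\le\frac{CG}{W\omega^2}.$$

Thus $|A|>a$ requires $|\omega|\le\sqrt{CG/(Wa)}$. Lemma 2, applied conditionally on the other fields, yields

$$Pr^{(2)}(R;a)\lesssim\frac1{W\sqrt{Wa}}\sum_l\mathbb E\,G^{1/2}. \tag{E5}$$

*The half moment.* Given $y_1,\dots,y_{j-1}$, the number $d_j-1$ is the distance from $y_j$ to a set of at most $3^{j-1}$ points. The conditional means of $d_j^{-1/2}$ and $d_j^{-1}$ are therefore $O(W^{-1/2})$ and $O(W^{-1}\log W)$.

Put $\mu_j=\mathbb E\,w_j^{1/2}$. Subadditivity of the square root in (E1) gives

$$\mu_j\lesssim W^{-1/2}\mu_{j-1}+\frac{\log W}{W}\,\mu_{j-2},\qquad \mu_l=\mu_{l-1}=1 .$$

By induction, $\mu_{l+r}\lesssim W^{-r/2}(\log W)^{\lfloor r/2\rfloor}$ for $r\ge0$. Consequently

$$\mathbb E\,G^{1/2}\lesssim\mu_{m-1}+\frac{\log W}{W}\,\mu_{m-2}\lesssim W^{-(R-1)/2}(\log W)^p .$$

Substituting in (E5) proves (a). ∎

## Appendix F: Proof of Theorem 2(b)

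Take $l=1$ and $m=R+1<L$. Use a block chain of $p+1$ blocks, all of two sites except that the last has three sites when $R$ is even. Choose the unflipped spins to give zero magnetization.

The two bonds of an idle site cancel in $\zeta$. Only the bond $(m,m+1)$ contributes, so $|\zeta|=\frac12$.

*The set of fields.* Put $\theta=\lambda/(4R)$ and $D=W^{1-\theta}$. Replace $y_2,y_4,\dots,y_{2p},y_m$ by the coordinates $\phi_2,\phi_4,\dots,\phi_{2p},\phi_m$. The Jacobian has modulus one. Restrict to

$$W^{1-\theta/2}\le\phi_{2j}\le W/4\quad(1\le j\le p),\qquad |\phi_m|\le C_0,$$

with the other $L-p-1$ fields in $[-W/4,W/4]$. For large $W$, all the original fields then lie in $[-W,W]$.

Each form other than $\pm\phi_m$ equals $0$ or $\pm\phi_m$ plus a nontrivial integer combination of the other coordinates. Discard the points where any of these combinations has modulus below $2D$.

Give the other coordinates the probability measure proportional to $\prod_jd\phi_{2j}/\phi_{2j}$ times Lebesgue measure in the remaining fields. They are then independent, with densities $O(W^{-1+\theta/2})$. The discarded set has probability $O(W^{-\theta/2})$, which is less than $\frac12$.

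On what remains, Lemma 1 applies for every $|\phi_m|\le C_0$, and

$$cW^{1-R}\le g_0\le W^{1-R+\lambda/4},\qquad |g|=(1+o(1))g_0,\qquad |\tilde g|\lesssim W^{1-R+\lambda/4}.$$

*The window of detunings.* Set $\delta_0^2=g_0/(2Wa)$. The assumed bounds on $a$ give

$$\delta_0\le W^{-3\lambda/8},\qquad \frac{g_0}{\delta_0}\lesssim W^{-3\lambda/8},\qquad \frac{|\tilde g|\,\delta_0}{g_0}\lesssim W^{-\lambda/8}.$$

For $0.75\,\delta_0\le\delta\le0.95\,\delta_0$, Eq. (A2) then gives

$$|A|=(1+o(1))\,a\,(\delta_0/\delta)^2\in(a,2a].$$

These pairs are two-level collisions of range $R$. They occupy an interval of $\phi_m$ of length at least $c\delta_0$.

By Eq. (4), $\sqrt{g_0}\ge cW^{-\iota/2}\prod_j\phi_{2j}^{-1}$, where $\iota=R-1-2p\in\{0,1\}$ is the number of idle sites. Integrating against the density $(2W)^{-L}$ gives a probability of at least

$$c\,W^{-p-1-\iota/2}\,(Wa)^{-1/2}\Big(\int_{W^{1-\theta/2}}^{W/4}\frac{d\phi}{\phi}\Big)^p\ \ge\ c'\Lambda .$$

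This proves (b). ∎

## Appendix G: Proof of Theorem 3

*Lower bound.* Use a single block with $l=1$, for which $|\zeta|\ge\frac12$ by Appendix C. Require $|h_1|\le\frac12$. Require also that every nontrivial combination of the $y_i$, $i\ne m$, with coefficients in $\{0,\pm1,\pm2\}$ has modulus at least $2c_1W$. For small $c_1$, these conditions hold with probability at least $\frac14$.

Lemma 1 then applies with $D=c_1W$, and $g_0\asymp W^{1-R}$. For $|\delta|\le g_0$, the pair is a collision, and (A2) gives $|A|\ge c/(Wg_0)$. This window has conditional probability at least $cg_0/W$. Hence $M(R)\ge cW^{-2}$.

*Upper bound.* Let $\Psi(y)$ be the sum of $|\langle k|V|n\rangle|/|\omega|$ over all collisions. Then $M(R)\le\mathbb E_W\Psi/W$, where $\mathbb E_W$ averages over $y\in[-W,W]^L$.

Comparing densities gives $\mathbb E_W\Psi\le2^L\,\mathbb E_{W'}\Psi$ for $W\le W'\le2W$. Averaging over $W'$ and using Eq. (3), we find

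$$\mathbb E_W\Psi\le2^{L+1}\,\mathbb E_h\int_W^{2W}\sum_{\rm collisions}|A|\,dW'. \tag{G1}$$

By Weyl's inequality, a collision anywhere in this interval requires some form in $h$ to be $O(1/W)$. This has probability $O(1/W)$.

It remains to bound the integral for fixed $h$. We have $|A|\le\|\partial_{W'}P_n\|$, where $P_n$ is the eigenprojector of $|n\rangle$. Each entry of $P_n$ is bounded by one and is an algebraic function of $W'$, of degree bounded in terms of $L$. It therefore takes almost every value a bounded number of times, and its total variation is at most $C$.

The integral in (G1) is thus at most $C$. Hence $\mathbb E_W\Psi\le C/W$ and $M(R)\le CW^{-2}$. ∎

## References

1. B. Villalonga and B. K. Clark, arXiv:2005.13558.
2. M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).
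3. J. A. Kjäll, arXiv:1710.09751.
4. A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz and D. A. Huse, Phys. Rev. B **105**, 174205 (2022).
5. N. Laflorencie, J. Colbois and F. Alet, arXiv:2504.10566.
6. J. K. Jiang, F. M. Surace and O. I. Motrunich, arXiv:2604.18710.
7. S. Gopalakrishnan *et al.*, Phys. Rev. B **92**, 104202 (2015).
8. P. J. D. Crowley and A. Chandran, arXiv:2012.14393.
9. S. J. Garratt, S. Roy and J. T. Chalker, arXiv:2107.12387; S. J. Garratt and S. Roy, arXiv:2202.10482.
10. C. Vanoni, D. M. Long and A. Chandran, arXiv:2605.05445.
11. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
12. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.
13. D. S. Borgnia *et al.*, arXiv:2612.43760.
14. W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.
15. V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).
16. V. Ros, M. Müller and A. Scardicchio, Nucl. Phys. B **891**, 420 (2015).
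17. R. Abou-Chacra, D. J. Thouless and P. W. Anderson, J. Phys. C **6**, 1734 (1973).
18. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
19. C. L. Baldwin, arXiv:2409.17242.
20. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
21. E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Sec. 2.2.
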